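\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\floatname{algorithm}{Mechanism}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Rev}{\mathit{Rev}}
\newcommand{\EA}{\mathit{EA}}

\title{A Simple Analysis of Information Elicitation for Bayesian Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Li and Li studied auctions in which the seller does not know the value distributions and must learn them from the players, each of whom knows an arbitrary part of the prior. They obtained 2-step dominant-strategy truthful mechanisms that approximate the optimal revenue from the known distributions within a factor of $96$ for unit-demand players and $70$ for additive players. We give a short, self-contained proof of this result, with factors $81$ and $7$. Both bounds come from one elementary inequality about a single buyer. The proof needs no duality, virtual values, prophet inequality or core--tail decomposition.
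\end{abstract}

\section{Introduction}

A Bayesian auction sets its prices from the distributions of the players' values. A seller may have no access to these distributions even when the players know a good deal about one another. Chen, Li and Li \cite{CLL} modeled this by letting the distribution of each player's value for each item be known to an arbitrary, possibly empty, set of other players. Their main theorem says that the seller can collect this knowledge truthfully and earn a constant fraction of the optimal revenue from the distributions that somebody knows.

Their mechanisms are simple, but the analysis rests on a large body of work. For unit-demand players it uses a reduction to single-parameter bidders, a prophet inequality \cite{KW} and a duality bound \cite{CDW}. For additive players it uses three theorems of Yao \cite{Yao} and one of Ronen \cite{Ronen}. It then needs two long comparisons, because players with unknown distributions set prices in the mechanism but are absent from the benchmark.

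In this paper we prove the theorem from first principles. We bound each player's payment in the benchmark relative to an \emph{arbitrary} vector of thresholds. For additive players we can then take as thresholds the prices that the mechanism really uses, whoever sets them, and the two comparisons disappear.

\subsection{Main Results}

\paragraph{Under arbitrary knowledge graphs.}
Let $\OPT_K$ be the optimal Bayesian incentive compatible (BIC) revenue after all values with unknown distributions are replaced by $0$. The solution concept is 2-step dominant-strategy truthfulness (2-DST), defined in Section~\ref{sec:prelim}. The following strengthens the main result of \cite{CLL}, stated there as Theorems 1 and 3.

\medskip\noindent
{\bf Theorems \ref{thm:unit} and \ref{thm:add}.} (sketched) {\em Whatever the knowledge graphs are, a 2-DST mechanism earns at least $\OPT_K/81$ from unit-demand players, and a 2-DST mechanism earns at least $\OPT_K/7$ from additive players.}
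\medskip

Both theorems start from the \emph{threshold lemma} (Lemma~\ref{lem:threshold}). It splits a buyer's payment into the value below the thresholds, the revenue of item prices above the thresholds, and the surplus from all items except the best one. For unit-demand players, each part is at most the value of one pricing program. For additive players, the parts are covered by second prices, reserve prices and an entry fee, respectively. The entry-fee bound, usually the hardest step, is a first-passage argument of a few lines (Lemma~\ref{lem:sum}).

\paragraph{When everything is known by somebody.}
The same proofs improve the unit-demand and additive guarantees of \cite{CLL} when each distribution is known to at least $k\ge1$ players; see Section~\ref{sec:known}.

\subsection{Discussions}

\paragraph{The mechanisms.}
For additive players we analyze the mechanism of \cite{CLL} itself. For unit-demand players we keep their random division into reporters and buyers, and replace the mechanism of \cite{KW}, which they call as a black box, by explicit posted prices. The remark in Section~\ref{sec:unit} covers their original choice. The distributions may be irregular, unbounded or have atoms.

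\paragraph{Scope.}
We do not revisit the separate result of \cite{CLL} on single-good auctions with 2-connected graphs, or the extensions in their appendices. Our constants are chosen to keep the proofs short.

\subsection{Related Work}

\paragraph{Information elicitation.}
The solution concept is due to Azar, Chen and Micali \cite{ACM}. The knowledge graphs, the benchmark and the incentive arguments below come from \cite{CLL}. Our contribution is the revenue analysis.

\paragraph{Bayesian auction design.}
The closest earlier analysis is that of Cai, Devanur and Weinberg \cite{CDW}, who obtain factors $24$ and $8$ when the seller knows the prior. We borrow from them the classification of types by the item of largest surplus, with thresholds computed from an independent draw of the opponents. Lemma~\ref{lem:threshold} is a primal form of their benchmark, and is also related to Yao's adjusted revenue \cite{Yao}. Its proof fixes all values but one, as in Hart and Nisan's two-item argument \cite{HN} (see also \cite{CMS}). This leads directly to the lookahead prices of \cite{Ronen} and avoids flows and ironing.

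Lemma~\ref{lem:sum} is an instance of Hoffmann-J{\o}rgensen's inequality \cite{HJ}. It replaces the core--tail decomposition and variance estimate of \cite{LY,BILW,CDW}; we have not seen it used for this purpose. A charge to twice the second-price revenue, similar to Lemma~\ref{lem:copy}, appears in \cite{FLLT}. For unit-demand players, the ex ante program and its rounding follow \cite{CHMS,Alaei}, and thresholds at ex ante quantiles follow \cite{CM,CZ}.

\paragraph{A single additive buyer.}
Huang \cite{Huang} recently gave a different argument without duality or a core--tail decomposition. He bounds the optimal revenue by the revenue of separate selling plus $\pi^2/6$ times that of bundling; see also \cite{GH}. In that setting our lemmas give the weaker coefficient $4$. These results concern one buyer and no thresholds, so they do not by themselves imply the theorem proved here.

\section{Preliminaries}\label{sec:prelim}

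There are $n\ge2$ players and $m$ items. The values $v_{ij}\sim\cD_{ij}$ are nonnegative and mutually independent, and $\cD=\times_{i,j}\cD_{ij}$. Player $i$ values a set $S$ at $\max_{j\in S}v_{ij}$ if he is unit-demand, and at $\sum_{j\in S}v_{ij}$ if he is additive. He maximizes expected value minus payment. We write $z^+=\max\{z,0\}$.

\paragraph{Knowledge graphs.}
For each item $j$, a directed graph $G_j$ has an edge from $l$ to $i\ne l$ when player $l$ knows $\cD_{ij}$. Let $P$ be the set of \emph{known pairs} $(i,j)$, those for which $i$ has an incoming edge in $G_j$. The graphs are \emph{$k$-informed} if all in-degrees are at least $k$. The seller is given neither $\cD$ nor the graphs.

\paragraph{Information elicitation mechanisms.}
Each player $i$ submits bids $b_i=(b_{ij})_j$ and a knowledge report, which gives a distribution or the symbol $\bot$ for each pair $(l,j)$ with $l\ne i$. His true knowledge gives the distributions he knows and $\bot$ elsewhere. A mechanism is \emph{2-DST} if
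\begin{itemize}
\item[(1)] bidding his true values is optimal for a player, whatever knowledge he reports and whatever the others do; and
\item[(2)] when all bids are true, reporting his true knowledge is optimal for a player, whatever knowledge the others report as a function of their values.
\end{itemize}
$\Rev(\cM)$ denotes the expected revenue of $\cM$ under truthful reports.

We use the following \emph{menu criterion}. Suppose that the mechanism's coins and the others' reports determine a menu for player $i$, and that he receives an option that is best according to $b_i$. Then true bids give him the largest utility on the menu, regardless of his knowledge report, so (1) and (2) hold. Our menus always allow him to take nothing and pay nothing.

As in \cite{CLL}, we speak of optimal prices as though they exist.\footnote{If a finite supremum is not attained, prices within a factor $1-\epsilon$ of it lose only that factor in our bounds, which remain better than $96$ and $70$. If the supremum is infinite, choose with probability $2^{-h}$ prices whose objective is at least $2^h$, for $h=1,2,\ldots$; the expected objective is then infinite.}

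\section{Under Arbitrary Knowledge Graphs}\label{sec:arbitrary}

\subsection{The Benchmark and the Threshold Lemma}

Put $v'_{ij}=v_{ij}$ for $(i,j)\in P$, and $v'_{ij}=0$ otherwise. The benchmark $\OPT_K$ is the supremum of the revenue of BIC, interim individually rational mechanisms for the values $v'$.

Given such a mechanism, let $x_{ij}(v')$ be the probability that $i$ gets $j$. Let $\pi_{ij}(v'_i)$ and $p_i(v'_i)$ be this probability and $i$'s payment, averaged over the other players' values. With unit-demand players we may assume $\sum_j x_{ij}\le1$: keeping only the allocated item with the highest bid preserves truthful utilities and does not help any deviation.

For either kind of valuation, $(\pi_i,p_i)$ is then a \emph{one-buyer mechanism}. By this we mean a pair $(\pi,p)$ on a product set of types, with $\pi(z)\in[0,1]^m$, such that
\[
z\cdot\pi(z)-p(z)\ \ge\ \max\{0,\ z\cdot\pi(z')-p(z')\}\qquad\text{for all types }z,z'.
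\]

\begin{lemma}[The threshold lemma]\label{lem:threshold}
Let $(\pi,p)$ be a one-buyer mechanism, let the type $X$ have independent nonnegative coordinates, and fix any $\beta\in[0,\infty]^m$. Put
\[
Y_j=(X_j-\beta_j)^+,\qquad r_j=\sup_{t>\beta_j}t\Pr[X_j\ge t],
\]
with $r_j=0$ if $\beta_j=\infty$. Let $J$ be the first index maximizing $Y_j$. Then
\[
\bE\,p(X)\ \le\ \bE\sum_j\pi_j(X)\min\{X_j,\beta_j\}\ +\ \sum_j r_j\ +\ \bE\sum_{j\ne J}\pi_j(X)Y_j .
\]
\end{lemma}

The proof is in Appendix~\ref{app:threshold}. When the lemma is applied to $X=v'_i$, we write $\beta_{ij}$, $Y_{ij}$ and $r_{ij}$. Note that $Y_{ij}=r_{ij}=0$ for $(i,j)\notin P$, whatever the thresholds are.

\subsection{Unit-Demand Auctions}\label{sec:unit}

For a set $Q$ of player--item pairs, let $\EA(Q)$ be the value of the following \emph{ex ante program}, in prices $t_{ij}\ge0$ and sale probabilities $a_{ij}\ge0$ indexed by $Q$:
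\[
\text{maximize }\sum_{(i,j)\in Q}t_{ij}a_{ij}\quad\text{subject to}\quad
a_{ij}\le\Pr[v_{ij}\ge t_{ij}],\quad \sum_j a_{ij}\le1,\quad \sum_i a_{ij}\le1 .
\]
Mechanism~\ref{mech:unit} solves this program on the pairs whose distributions it recovers.

\begin{algorithm}[htbp]
\caption{$\cM_{U}$}\label{mech:unit}
\begin{algorithmic}[1]
\STATE Collect the bids and the knowledge reports.
\STATE Independently make each player a \emph{reporter} with probability $q=1/2$, and a \emph{buyer} otherwise. Reporters get nothing and pay nothing.
\STATE Let $Q$ consist of the pairs $(i,j)$ such that $i$ is a buyer and some reporter gave a distribution for $v_{ij}$. Use the first such report as the distribution of $v_{ij}$.
\STATE Find an optimal solution $(t,a)$ for $\EA(Q)$. Independently \emph{offer} each pair $(i,j)\in Q$ with probability $a_{ij}/(3\Pr[v_{ij}\ge t_{ij}])$, where $0/0=0$.\label{step:offer}
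\STATE Visit the buyers in order. Among the unsold items $j$ offered to buyer $i$ with $b_{ij}\ge t_{ij}$, if there are any, sell him one that maximizes $b_{ij}-t_{ij}$, at price $t_{ij}$.\label{step:sell}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:unit}
For unit-demand players and any knowledge graphs, $\cM_U$ is 2-DST and $\Rev(\cM_U)\ge\OPT_K/81$.
\end{theorem}

The theorem follows from the next lemma, proved in Appendix~\ref{app:unit}.

\begin{lemma}\label{lem:exante}
For unit-demand players, $\OPT_K\le3\,\EA(P)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
A reporter has no choice to make. A buyer's menu depends only on the coins, the reporters' knowledge and the earlier buyers' bids. So the menu criterion applies.

Now let the reports be truthful and condition on $Q$. Call a pair \emph{active} if it is offered and $v_{ij}\ge t_{ij}$. These events are independent and have probabilities $a_{ij}/3$. If $(i,j)$ is active and no other active pair contains $i$ or $j$, then $i$ buys $j$. By the union bound, with probability at least $2/3$ no other pair containing $i$ is active, and likewise for $j$. These two sets of pairs are disjoint, so the conditional revenue is at least
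\[
\sum_{(i,j)\in Q}t_{ij}\cdot\frac{a_{ij}}3\cdot\Big(\frac23\Big)^2=\frac4{27}\,\EA(Q).
\]
Each known pair lies in $Q$ with probability at least $1/4$, since it suffices that its player is a buyer and one fixed player who knows it is a reporter. A feasible solution for $P$ stays feasible when restricted to $Q$, so $\bE\,\EA(Q)\ge\EA(P)/4$. By Lemma~\ref{lem:exante}, $\Rev(\cM_U)\ge\EA(P)/27\ge\OPT_K/81$.
\end{proof}

\paragraph{Remark.}
In \cite{CLL}, the truthful mechanism of \cite{KW} takes the place of Steps~\ref{step:offer} and~\ref{step:sell}. The same restriction argument handles that version, given the two results cited there. Let $C(Q)$ be the optimal revenue when each pair in $Q$ is a separate bidder and the winners must form a matching. The two results are that the mechanism of \cite{KW} earns at least $C(Q)/6$, and that $\OPT_K\le4C(P)$ \cite{CDW}. By \cite{Myerson}, $C(Q)$ is the expected maximum weight of a matching in $Q$, where the weights are the positive parts of the ironed virtual values. Restricting the best matching in $P$ to $Q$ gives $\bE\,C(Q)\ge C(P)/4$, and hence the factor $96$. Nothing else in this paper uses this remark.

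\subsection{Additive Auctions}

Mechanism~\ref{mech:add} is the mechanism $\cM_{IEA}$ of \cite{CLL}, with Yao's $\beta$-Bundling rule \cite{Yao} written out.\footnote{In the expectation of Step~\ref{step:tariff}, the set $W_i$ varies with the draw of $i$'s values, so the optimization respects the tie-breaking rule. The analysis in \cite{CLL} also builds this rule into the thresholds.}

\begin{algorithm}[htbp]
\caption{$\cM_{IEA}$}\label{mech:add}
\begin{algorithmic}[1]
\STATE Collect the bids and the knowledge reports. Do the following for each player $i$.
\STATE Put $\beta_{ij}=\max_{l\ne i}b_{lj}$. Let $W_i$ be the set of items on which $i$ bids highest, with ties going to the lowest index.
\STATE Let $L_i$ be the set of items $j$ for which another player gave a distribution for $v_{ij}$, and use the first such report. Sell each $j\in W_i\setminus L_i$ to $i$ at price $\beta_{ij}$.
\STATE Sell $W_i\cap L_i$ by the tariff, among the following, that maximizes $i$'s expected payment when $b_{-i}$ is fixed and his bids are drawn independently from the reported distributions.\label{step:tariff}
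\begin{itemize}
\item \emph{Reserve prices $t_j\ge\beta_{ij}$.} He gets each $j\in W_i\cap L_i$ with $b_{ij}\ge t_j$, at price $t_j$.
\item \emph{An entry fee $e>0$.} If $\sum_{j\in W_i\cap L_i}(b_{ij}-\beta_{ij})\ge e$, he gets $W_i\cap L_i$ and pays $e+\sum_{j\in W_i\cap L_i}\beta_{ij}$. Otherwise he gets none of these items.
\end{itemize}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:add}
For additive players and any knowledge graphs, $\cM_{IEA}$ is 2-DST and $\Rev(\cM_{IEA})\ge\OPT_K/7$.
\end{theorem}

We need two facts about independent random variables. Both are proved in Appendix~\ref{app:add} by stopping at the first index where a level is crossed.

\begin{lemma}\label{lem:sum}
Let $Y_1,\ldots,Y_m$ be independent and nonnegative, with sum $S$. If $e\Pr[S\ge e]\le B$ for all $e>0$, then $\bE[S-\max_jY_j]\le4B$.
\end{lemma}

\begin{lemma}\label{lem:copy}
Let $X_1,\ldots,X_n$ be independent and nonnegative, with second largest value $X_{(2)}$. If $\tilde X$ is an independent copy of $X$, then $\bE\max_{i\ne l}\min\{X_i,\tilde X_l\}\le2\,\bE X_{(2)}$.
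\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
The set $L_i$, the prices and the fee depend only on the others' reports. Moreover, $W_i$ contains every item with $b_{ij}>\beta_{ij}$ and none with $b_{ij}<\beta_{ij}$. Thus $i$ receives his best choice under $b_i$ at these prices and this fee, and the menu criterion applies.

Under truthful reports, $L_i=\{j:(i,j)\in P\}$. Write $R=\Rev(\cM_{IEA})$, and let $R_i(v_{-i})$ be $i$'s expected payment given $v_{-i}$, so that $R=\sum_i\bE R_i$. The chosen tariff is at least as good as each of the following three.
\begin{itemize}
\item[(a)] \emph{Reserves $t_j>\beta_{ij}$.} Here $v_{ij}\ge t_j$ implies $j\in W_i$. Optimizing the reserves gives $\sum_jr_{ij}\le R_i(v_{-i})$.
\item[(b)] \emph{An entry fee $e$.} It is paid exactly when $\sum_jY_{ij}\ge e$. So $e\Pr[\sum_jY_{ij}\ge e]\le R_i(v_{-i})$ for all $e>0$, where the probability is over $v_i$.
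\item[(c)] \emph{Reserves $t_j=\beta_{ij}$.} Then all of $W_i$, inside or outside $L_i$, is sold at second prices. Averaging and summing over $i$ gives $\sum_j\bE s_j\le R$, where $s_j$ is the second largest of $v_{1j},\ldots,v_{nj}$.
\end{itemize}

Take any mechanism from the definition of $\OPT_K$. Fix a profile $\tilde v$, and apply Lemma~\ref{lem:threshold} to $(\pi_i,p_i)$ with $\beta_{ij}=\max_{l\ne i}\tilde v_{lj}$. The second term of the lemma is at most $R_i(\tilde v_{-i})$, by (a). The third is at most $4R_i(\tilde v_{-i})$, by $\pi_{ij}\le1$, (b) and Lemma~\ref{lem:sum}. Since $v'_{ij}\le v_{ij}$, we obtain
\[
\bE\,p_i(v'_i)\ \le\ \bE_v\sum_jx_{ij}(v')\min\Big\{v_{ij},\ \max_{l\ne i}\tilde v_{lj}\Big\}\ +\ 5R_i(\tilde v_{-i}).
\]
Now draw $\tilde v\sim\cD$ independently of $v$, and sum over $i$. Using $\sum_ix_{ij}\le1$, then Lemma~\ref{lem:copy}, and then (c),
\[
\sum_i\bE\,p_i(v'_i)\ \le\ \sum_j\bE\max_{i\ne l}\min\{v_{ij},\tilde v_{lj}\}+5R\ \le\ 2\sum_j\bE s_j+5R\ \le\ 7R.\qedhere
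\]
\end{proof}

\section{When Everything Is Known by Somebody}\label{sec:known}

If the graphs are $k$-informed with $k\ge1$, then $v'=v$, and $\OPT_K$ is the optimal BIC revenue $\OPT$ for $\cD$. Put $\tau_k=k/(k+1)^{(k+1)/k}$.

\begin{corollary}
Let the graphs be $k$-informed with $k\ge1$. For unit-demand players, $\cM_U$ with $q=1-(k+1)^{-1/k}$ is 2-DST and earns at least $\frac{4\tau_k}{81}\OPT$. For additive players, $\cM_{IEA}$ earns at least $\frac17\OPT$.
\end{corollary}

\begin{proof}
With this $q$, which is the choice made in \cite{CLL}, each pair lies in $Q$ with probability at least $(1-q)(1-(1-q)^k)=\tau_k$. Use this in place of $1/4$ in the proof of Theorem~\ref{thm:unit}. The second claim is Theorem~\ref{thm:add}.
\end{proof}

The corresponding fractions in Theorems 4 and 5 of \cite{CLL} are $\frac{\tau_k}{24}$ and $\max\{\frac1{11},\frac{\tau_k}{6+2\tau_k}\}$. The first is below $\frac{4\tau_k}{81}$, and the second is below $\frac18$. In particular, one additive mechanism suffices for every $k$.

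\appendix

\section{Proofs for Section \ref{sec:arbitrary}}

\subsection{Proof of Lemma \ref{lem:threshold}}\label{app:threshold}

We first recall the optimality of posted prices for one item \cite{Myerson}, in the form we need. If $(x,g)$ is a one-buyer mechanism for a single item of value $Z\ge0$, then for every event $A$,
\begin{equation}\label{eq:oneitem}
\bE[g(Z)^+\one_A]\ \le\ \sup_{t\ge0}\,t\Pr[Z\ge t,\ A].
\end{equation}
To see this, let $u(z)=\sup_{z'}(z\,x(z')-g(z'))^+$ for $z\ge0$. This function is convex with slopes in $[0,1]$. Its right derivative is therefore $u'(z)=\mu([0,z])$ for a measure $\mu$ of mass at most $1$. Each type $z$ has $u(z)=z\,x(z)-g(z)$ and $x(z)\le u'(z)$. As $u(0)\ge0$,
\[
g(z)\ \le\ z\,u'(z)-\big(u(z)-u(0)\big)\ =\ \int_{[0,z]}t\,d\mu(t).
\]
The right side is nonnegative, so it also bounds $g(z)^+$. Taking expectations over $A$ gives \eqref{eq:oneitem}.

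Now let $A_j$ be the event that $J=j$ and $Y_j>0$, and put $g_j=p(X)-\sum_{l\ne j}\pi_l(X)X_l$. With $X_{-j}$ fixed, $(\pi_j,g_j)$ is a one-buyer mechanism for item $j$, because every report of $X_j$ gives the same utility as in $(\pi,p)$. Since $X_j$ is independent of $X_{-j}$ and $A_j$ implies $X_j>\beta_j$, inequality \eqref{eq:oneitem} gives
\[
\bE[g_j^+\one_{A_j}]\ \le\ \sup_{t\ge0}\,t\Pr[X_j\ge t,\ X_j>\beta_j]\ =\ r_j .
\]
For the equality, note that a price $t\le\beta_j$ does no better than the limit $t\downarrow\beta_j$. It remains to take expectations in the pointwise bound
\[
p(X)\ \le\ \sum_j\pi_j(X)\min\{X_j,\beta_j\}+\sum_jg_j^+\one_{A_j}+\sum_{j\ne J}\pi_j(X)Y_j .
\]
On $A_j$, this bound follows from the definition of $g_j$ and $X_l=\min\{X_l,\beta_l\}+Y_l$. If no $A_j$ occurs, then $X\le\beta$ coordinatewise, and it follows from $p(X)\le X\cdot\pi(X)$. \qed

\subsection{Proof of Lemma \ref{lem:exante}}\label{app:unit}

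Take a mechanism from the definition of $\OPT_K$ that gives each player at most one item. Let $y_{ij}=\bE\,\pi_{ij}(v'_i)$, so that $\sum_iy_{ij}\le1$ and $\sum_jy_{ij}\le1$. Choose
\[
\beta_{ij}=\inf\{t\ge0:\ \Pr[v'_{ij}>t]\le y_{ij}\}.
\]
This threshold is $0$ outside $P$, and can be infinite only if $y_{ij}=0$. When it is finite,
\[
\Pr[v'_{ij}>\beta_{ij}]\ \le\ y_{ij}\ \le\ \Pr[v'_{ij}\ge\beta_{ij}].
\]
Apply Lemma~\ref{lem:threshold} to each player and sum. We show that each of the three terms totals at most $\EA(P)$.

The first terms total at most $\sum\beta_{ij}y_{ij}$, over the pairs in $P$ with $y_{ij}>0$. This is the value of the feasible solution $t=\beta$, $a=y$ on those pairs.

For the second terms, take any prices $t_{ij}>\beta_{ij}$ on the pairs in $P$ with finite thresholds. Then $a_{ij}=\Pr[v_{ij}\ge t_{ij}]\le y_{ij}$ is feasible. Taking the supremum over the prices gives $\sum_{i,j}r_{ij}\le\EA(P)$.

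For the third terms, fix $i$ and put $Z_j=\max_{l\ne j}Y_{il}$, with $Z_j=0$ if $m=1$. Since $\sum_j\pi_{ij}\le1$,
\[
\sum_{j\ne J}\pi_{ij}Y_{ij}\ \le\ Z_J\ \le\ \sum_jZ_j\one[Y_{ij}\ge Z_j].
\]
The variable $Z_j$ is independent of $Y_{ij}$, and for $z>0$ we have $z\Pr[Y_{ij}\ge z]=z\Pr[v'_{ij}\ge\beta_{ij}+z]\le r_{ij}$. Hence the third terms also total at most $\sum_{i,j}r_{ij}\le\EA(P)$. \qed

\subsection{Proofs of Lemmas \ref{lem:sum} and \ref{lem:copy}}\label{app:add}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
Fix $t>0$, and let $T$ be the first index with $Y_1+\dots+Y_T>t$, if there is one. This partial sum is at most $t+\max_jY_j$. So if $S-\max_jY_j>2t$, then $T$ exists and $\sum_{j>T}Y_j>t$. The event $T=h$ is independent of $\sum_{j>h}Y_j$, and this sum is at most $S$. Therefore
\[
\Pr[S-\max_jY_j>2t]\ \le\ \sum_h\Pr[T=h]\Pr[S>t]\ =\ \Pr[S>t]^2\ \le\ \min\{1,B^2/t^2\}.
\]
Integrating, $\bE[S-\max_jY_j]\le2\int_0^\infty\min\{1,B^2/t^2\}\,dt=4B$.
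\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:copy}]
Fix $t\ge0$, and let $T$ be the first index with $X_T>t$, if there is one. There are indices $i<l$ with $X_i>t$ and $\tilde X_l>t$ exactly when $T$ exists and $\tilde X_l>t$ for some $l>T$. Given $T=h$, the vectors $(\tilde X_l)_{l>h}$ and $(X_l)_{l>h}$ have the same distribution. So this event has probability $\Pr[X_{(2)}>t]$. Exchanging $X$ and $\tilde X$ gives the same probability for indices $i>l$. Thus
\[
\Pr\Big[\max_{i\ne l}\min\{X_i,\tilde X_l\}>t\Big]\ \le\ 2\Pr[X_{(2)}>t],
\]
and integrating over $t$ proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alaei} S.~Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM Journal on Computing}, 43(2):930--972, 2014.

\bibitem{ACM} P.~Azar, J.~Chen, and S.~Micali. Crowdsourced Bayesian auctions. In \emph{ITCS}, 2012.

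\bibitem{BILW} M.~Babaioff, N.~Immorlica, B.~Lucier, and S.~M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. In \emph{FOCS}, 2014.

\bibitem{CDW} Y.~Cai, N.~R. Devanur, and S.~M. Weinberg. A duality-based unified approach to Bayesian mechanism design. In \emph{STOC}, 2016. Full version: arXiv:1812.01577.

\bibitem{CZ} Y.~Cai and M.~Zhao. Simple mechanisms for subadditive buyers via duality. In \emph{STOC}, 2017.

\bibitem{CHMS} S.~Chawla, J.~D. Hartline, D.~L. Malec, and B.~Sivan. Multi-parameter mechanism design and sequential posted pricing. In \emph{STOC}, 2010.

\bibitem{CMS} S.~Chawla, D.~L. Malec, and B.~Sivan. The power of randomness in Bayesian optimal mechanism design. In \emph{EC}, 2010.

\bibitem{CM} S.~Chawla and J.~B. Miller. Mechanism design for subadditive agents via an ex ante relaxation. In \emph{EC}, 2016.

\bibitem{CLL} J.~Chen, B.~Li, and Y.~Li. Information elicitation for Bayesian auctions. arXiv:1702.01416; \emph{SAGT}, 2018. Journal version: \emph{Autonomous Agents and Multi-Agent Systems}, 39:37, 2025. Theorem numbers and descriptions of proofs refer to the arXiv version.

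\bibitem{FLLT} H.~Fu, C.~Liaw, P.~Lu, and Z.~G. Tang. The value of information concealment. In \emph{SODA}, 2018. arXiv:1707.05875.

\bibitem{GH} Y.~Giannakopoulos and J.~Hahn. On the power of determinism in multi-item auctions. arXiv:2609.35711, 2026.

\bibitem{HN} S.~Hart and N.~Nisan. Approximate revenue maximization with multiple items. \emph{Journal of Economic Theory}, 172:313--347, 2017.

\bibitem{HJ} J.~Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Mathematica}, 52:159--186, 1974.

\bibitem{Huang} Y.~Huang. A Bulow--Klemperer theorem for bundling and improved approximation bounds for simple auctions. arXiv:2610.24973, 2026.

\bibitem{KW} R.~Kleinberg and S.~M. Weinberg. Matroid prophet inequalities. In \emph{STOC}, 2012.

\bibitem{LY} X.~Li and A.~C.-C. Yao. On revenue maximization for selling multiple independently distributed items. \emph{Proceedings of the National Academy of Sciences}, 110(28):11232--11237, 2013.

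\bibitem{Myerson} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem{Ronen} A.~Ronen. On approximating optimal auctions. In \emph{EC}, 2001.

\bibitem{Yao} A.~C.-C. Yao. An $n$-to-$1$ bidder reduction for multi-item auctions and its applications. In \emph{SODA}, 2015. arXiv:1406.3278.

\end{thebibliography}

\end{document}
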